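\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{add}{Addendum}
\newtheorem*{defn}{Definition}

\begin{document}

\title{$PD_3$-complexes and wedges of 2-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hillman's theorem that each $PD_3$-complex $P$
is the boundary of a $PD_4$-pair $(Z,P)$, with $Z$ 1-connected when $P$
is orientable.
We map $P$ to a wedge of 2-spheres (with one copy of $RP^2$ if $P$ is
non-orientable), and correct the map by Hopf maps until its mapping
cylinder satisfies duality.
No surgery or bordism of manifolds is used.
\end{abstract}

\keywords{boundary, Hopf map, $PD_3$-complex, $PD_4$-pair}

\subjclass{57P10}

\maketitle

Closed 3-manifolds are boundaries, by the work of Rokhlin and Thom.
J. A. Hillman showed that the same is true of $PD_3$-complexes, and that
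in the orientable case the ambient space of the bounding pair may be
taken to be 1-connected \cite[Theorem 1 and Addendum]{Hi}.
His proof is a reduction to the manifold case.
He represents the fundamental class by a degree-1 map from a closed
3-manifold $M$, makes this map a homology equivalence by alternating two
kinds of Dehn surgery, and attaches its mapping cylinder to a 4-manifold
bounded by $M$.
The general theory of Poincar\'e surgery \cite{HV} is aimed at high
dimensions, and J. R. Klein's recent manifold-free treatment of it
\cite{Kl25,Kl26} begins in dimension 7.

We shall construct the bounding pair directly.
In \S1 we observe that, for a suitable map from $P$ to a wedge of
2-spheres, duality for the mapping cylinder amounts to the invertibility
of one square integer matrix, and that altering the map by a Hopf map
adds a matrix of rank at most one.
In \S2 we use this operation to make the determinant odd, and then to
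reduce it to $\pm1$.
In \S3 we carry out the same two steps equivariantly, to settle the
non-orientable case.
Apart from standard algebraic topology, we need only Wall's theorem that
a $PD_3$-complex has a top cell.

The effect of Hopf maps on the cup products of a 4-complex goes back to
Whitehead and Milnor \cite{Wh,Mi}, and has been used to vary the
intersection forms of non-simply connected $PD_4$-complexes \cite{HK}.
Our descent on the determinant is a variant of the way in which Kervaire
and Milnor reduce the order of a finite homology group
\cite[\S\S5--6]{KM}, which was also the model for Hillman's surgeries.
Its algebraic content is close to Wall's theorem that linking forms are
presented by symmetric integer matrices \cite{Wa63}.
None of these results is assumed below.

\section{maps to 2-complexes}

Let $P$ be a (connected, finitely dominated) $PD_3$-complex, with
orientation character $w$.
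Coefficients are $\mathbb{Z}$ unless otherwise indicated.
Given a map $f:P\to Z$, we write $(Z,P)$ for the pair formed by the
mapping cylinder of $f$ and its subspace $P$.
If $Z$ is a finite 2-complex over which $w$ extends then there is a
unique class $[Z]\in H_4(Z,P;\mathbb{Z}^w)$ with $\partial[Z]=[P]$.
The pair is a $PD_4$-pair with boundary $P$ if cap product with $[Z]$
gives isomorphisms from $H^q(Z,P)$ to $H_{4-q}(Z)$ for all $q$, with
coefficients $\mathbb{Z}[\pi_1(Z)]$, twisted by $w$ as usual.
(The other duality isomorphisms then follow from the Five Lemma.)

Take coefficients $\mathbb{Z}$ or $\mathbb{F}_p$ if $P$ is oriented, and
$\mathbb{F}_2$ otherwise, and let
\[
D:H^2(Z,P)\to H_2(Z),\qquad Du=u\cap[Z].
\]
We write $u(x)$ for the value of the image of $u$ in $H^2(Z)$ on a class
$x$ in $H_2(Z)$ or $\pi_2(Z)$. Then
\begin{equation}\label{sym}
u(Dv)=\langle u\cup v,[Z]\rangle=v(Du).
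\end{equation}

\begin{defn}
If $P$ is oriented, a map $f:P\to Z$ is admissible if $Z$ is a finite
$1$-connected $2$-complex and $f^*:H^2(Z)\to H^2(P)$ is onto.
\end{defn}

For such a map we identify $\pi_2(Z)$ with $H_2(Z)$.

\begin{lemma}\label{basic}
Let $f:P\to Z$ be admissible.
\begin{enumerate}[(a)]
\item The groups $H^2(Z,P)$ and $H_2(Z)$ are free abelian of the same
finite rank, and $(Z,P)$ is a $PD_4$-pair if $D$ is an isomorphism.
\item If $p$ is prime, $u\in H^2(Z,P;\mathbb{F}_p)$ is nonzero and $Du=0$
then $u(x)\not=0$ for some $x\in\pi_2(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cohomology sequence of the pair shows that $H^q(Z,P)=0$ unless $q=2$
or 4, that $\delta:H^3(P)\to H^4(Z,P)$ is an isomorphism, and that
\[
0\to H^1(P)\to H^2(Z,P)\to H^2(Z)\to H^2(P)\to0
\]
is exact. Since $H^1(P)$ and $H^2(Z)$ are free abelian and
$\beta_1(P)=\beta_2(P)$, this gives the first assertion.
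The formula $\delta v\cap[Z]=\pm f_*(v\cap[P])$ shows that cap product
maps $H^4(Z,P)$ isomorphically onto $H_0(Z)$.
As $H_q(Z)=0$ unless $q=0$ or 2, this proves (a).

If $u(x)=0$ for all $x$ then $u=\delta v$ for some
$v\in H^1(P;\mathbb{F}_p)$, and $f_*(v\cap[P])=\pm Du=0$.
Since $H^3(P)\cong\mathbb{Z}$ is torsion free, $f^*$ maps onto
$H^2(P;\mathbb{F}_p)$, and so $f_*$ is injective on
$H_2(P;\mathbb{F}_p)$.
Hence $v=0$, by duality in $P$, and so $u=0$.
\end{proof}

We may therefore define $d=d(f)=|\det D|$, and our aim is to arrange that
$d=1$.
Since $H^3(Z,P)=H_1(Z)=0$, the map $D$ with coefficients $\mathbb{F}_p$
is the reduction of the integral one.

By \cite[Theorems 2.2 and 2.4]{Wa67}, we may assume that $P$ is a
3-dimensional complex $P_o\cup e^3$, where $P_o$ is dominated by a
2-complex.
The cell $e^3$ then has coefficient $\pm1$ in $[P]$, and so pinching off
a ball inside it gives a map $c:P\to P\vee S^3$ which is the identity on
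$P_o$, with $c_*[P]=[P]+[S^3]$.
For $\varepsilon=\pm1$, let $\eta_\varepsilon:S^3\to S^2$ be the Hopf map
with Hopf invariant $\varepsilon$.
Thus if $[\eta_\varepsilon]\in H_4(S^2,S^3)$ is the class with boundary
$[S^3]$ then $a\cap[\eta_\varepsilon]=\varepsilon a([S^2])[S^2]$ for all
$a\in H^2(S^2,S^3)$.
The {\it twist} of $f$ along $x\in\pi_2(Z)$, with sign $\varepsilon$, is
the map
\[
f'=(f\vee x\eta_\varepsilon)\circ c:P\to Z.
\]
It agrees with $f$ on $P_o$, and so has the same effect on $\pi_1$ and on
$H^2$. In particular, twists of admissible maps are admissible.

\begin{lemma}\label{twist}
Let $f:P\to Z$ be a map to a $2$-complex, and use coefficients
$\mathbb{F}_2$, or $\mathbb{Z}$ if $P$ is oriented.
The groups $H^2(Z,P)$ for $f$ and $f'$ may be identified, compatibly with
their maps to $H^2(Z)$, so that
\[
D'u=Du+\varepsilon u(x)x.
\]
\end{lemma}

\begin{proof}
Let $Y=P\vee S^3$, and form $(Z,Y)$ from the map
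$f\vee x\eta_\varepsilon$.
The inclusion $i:P\to Y$ and the map $c$ induce maps to $(Z,Y)$ from the
pairs for $f$ and $f'$, respectively.
Each is the identity on $Z$, and each induces an isomorphism on the
second cohomology of the pairs, by the Five Lemma.
This gives the identification.
There is also a map $(S^2,S^3)\to(Z,Y)$, induced by $x$.
Since $Z$ is 2-dimensional, $\partial:H_4(Z,Y)\to H_3(Y)$ is injective,
and so
\[
c_*[Z]'=i_*[Z]+x_*[\eta_\varepsilon].
\]
Now take the cap product with $u\in H^2(Z,Y)$, and use naturality.
\end{proof}

To {\it blow up} $f$ is to replace $Z$ by $Z\vee S^2$ and then twist
along the new sphere $s$.
The first step adds a summand $\mathbb{Z}$ to each of $H^2(Z,P)$ and
$H_2(Z)$, generated by the class dual to $s$ and by $s$, respectively,
and replaces $D$ by $D\oplus(0)$.
Thus blowing up an admissible map replaces $D$ by
$D\oplus(\varepsilon)$, and does not change $d$.

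\section{the orientable case}

\begin{theorem}\label{main}
Each orientable $PD_3$-complex $P$ is the boundary of a $PD_4$-pair
$(Z,P)$ in which $Z$ is homotopy equivalent to a finite wedge of
$2$-spheres. In particular, $\pi_1(Z)=1$.
\end{theorem}

\begin{proof}
A set of $r$ generators for $H^2(P)$ determines a map
$P\to(CP^\infty)^r$, which may be deformed into the 3-skeleton
$\vee^rS^2$.
Thus there is an admissible map $f$ from $P$ to a wedge of 2-spheres.

We first make $d$ odd.
Let $N$ be the kernel of $D$ with coefficients $\mathbb{F}_2$, and
suppose that $u\in N$ is nonzero.
By Lemma \ref{basic} there is an $x\in\pi_2(Z)$ with $u(x)=1$.
Twist along $x$. If $D'v=0$ then $Dv=v(x)x$, and so
\[
v(x)=u(Dv)=v(Du)=0,
\]
by \eqref{sym}.
Hence $Dv=0$ and $v\not=u$.
Thus the new kernel is a proper subspace of $N$.
After finitely many twists $N=0$, and then $d$ is odd.

Now suppose that $d$ is odd and $d>1$.
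We shall replace it by a smaller odd number.
The formula $\tau(Du,x)=u(x)$ defines a bilinear form $\tau$ on $H_2(Z)$,
which takes values in $\frac1d\mathbb{Z}$ and is symmetric, by
\eqref{sym}.
Let $p$ be a prime dividing $d$.
Then $Du=py$ for some $y$ and some $u$ not divisible by $p$.
By Lemma \ref{basic} there is a $z$ such that $\tau(y,z)=u(z)/p$ is not
an integer.
Since $p$ is odd, $2\tau(y,z)$ is not an integer either, and so
$\tau(x,x)\notin\mathbb{Z}$ for at least one $x\in\{y,z,y+z\}$.

Blowing up and replacing $x$ by $x+s$ adds $\varepsilon$ to $\tau(x,x)$,
and does not change $d$.
Hence we may move $\tau(x,x)$ to either of the two points of its coset
modulo $\mathbb{Z}$ for which
\[
0<|1+\tau(x,x)|<1.
\]
The two values of the integer $d(1+\tau(x,x))$ differ by $d$, and we
choose the odd one.
Now twist along $x$, with $\varepsilon=1$.
By Lemma \ref{twist}, $D'$ is the composite of $D$ with the map
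$h\mapsto h+\tau(h,x)x$, which has determinant $1+\tau(x,x)$.
Thus $d'=d\,|1+\tau(x,x)|$ is odd and less than $d$.

We eventually reach $d=1$, and then $(Z,P)$ is a $PD_4$-pair, by Lemma
\ref{basic}.
\end{proof}

Keeping $d$ odd serves two purposes.
It ensures that $\tau$ is defined, and that the failure of $\tau$ to be
integral shows up on the diagonal.
This is why no separate treatment of rank and torsion is needed.

\section{the non-orientable case}

If $w\not=0$ we add a projective plane to the wedge, and apply the above
argument to the orientable double cover $P^+$.

\begin{add}
Each non-orientable $PD_3$-complex $P$ is the boundary of a $PD_4$-pair
$(Z,P)$ with $Z\simeq RP^2\vee S^2\vee\dots\vee S^2$.
\end{add}

\begin{proof}
We consider maps $f:P\to Z=RP^2\vee(\vee^rS^2)$ such that $\pi_1(f)=w$
and the lift $f^+:P^+\to Z^+$ to the double covers is admissible.
Let $t$ be the covering involution, and let $D$, $d$ and $\tau$ refer to
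$f^+$.
(Co)homology with coefficients $\mathbb{Z}[\pi_1(Z)]$ is the integral
(co)homology of the double covers, and $[Z^+]$ is the transfer of $[Z]$.
Hence $(Z,P)$ is a $PD_4$-pair if $d=1$, by Lemma \ref{basic}.

Such maps $f$ exist.
The obstruction to realizing $w$ by a map $P\to RP^2$ lies in
$H^3(P;\pi_2(RP^2))=H^3(P;\mathbb{Z}^w)\cong\mathbb{Z}$.
It is pulled back from $H^3(RP^\infty;\mathbb{Z}^w)$, which has exponent
2, and so it is 0.
Choose cellular cocycles $\xi_1,\dots,\xi_r$ representing generators of
the group $H^2(P^+)=H^2(P;\mathbb{Z}[\pi_1(Z)])$.
The 2-spheres $s_1,\dots,s_r$ of $Z$ generate a free submodule of
$\pi_2(Z)$, and we alter $P\to RP^2\subset Z$ on the 2-cells by the
difference cochain $\sum\xi_is_i$.
Since this is a cocycle, the result extends to a map $f:P\to Z$.
The class in $H^2(Z^+)$ dual to $s_i$ pulls back to $[\xi_i]$, and so
$f^+$ is admissible.

Since $t$ reverses the orientation of $P^+$, a twist of $f$ along $x$
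with sign $\varepsilon$ lifts to two twists of $f^+$, one in each lift of
$e^3$. These are along $x$ and $tx$, with signs $\varepsilon$ and
$-\varepsilon$. Thus $f^+$ remains admissible, and
\begin{equation}\label{lift}
D'u=Du+\varepsilon u(x)x-\varepsilon u(tx)tx.
\end{equation}
In particular, blowing up $f$ replaces $D$ by
$D\oplus(\varepsilon)\oplus(-\varepsilon)$.
Moreover $t_*[Z^+]=-[Z^+]$, and so $Dt^*=-t_*D$.

To make $d$ odd, let $N$ and $N^+$ be the kernels of the cap products on
$H^2(Z,P;\mathbb{F}_2)$ and $H^2(Z^+,P^+;\mathbb{F}_2)$.
The first of these cohomology groups is the fixed subspace of $t$ in the
second, since $H^q(Z^+,P^+;\mathbb{F}_2)=0$ for $q<2$.
The transfer $H_2(Z;\mathbb{F}_2)\to H_2(Z^+;\mathbb{F}_2)$ carries
$u\cap[Z]$ to $u\cap[Z^+]$, and is injective, since $Z$ has no 3-cells.
Hence $N$ is the fixed subspace of $t$ in $N^+$.
If $d$ is even then $N^+\not=0$, and so $N$ contains some $u\not=0$, as
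an involution of a nonzero $\mathbb{F}_2$-vector space has a nonzero
fixed vector.
Lemma \ref{basic}, applied to $f^+$, gives an $x\in\pi_2(Z)$ with
$u(x)=1$.
Twisting $f$ along $x$ makes $N$ smaller, by the calculation in Theorem
\ref{main}, which used only \eqref{sym} and Lemma \ref{twist}.
Thus we may assume that $d$ is odd.

If $d>1$ then, exactly as in Theorem \ref{main}, after blowing up $f$ we
may find $x\in\pi_2(Z)$ such that $|1+\tau(x,x)|<1$ and
$m=d(1+\tau(x,x))$ is odd.
Since $Dt^*=-t_*D$, we have $\tau(ty,tz)=-\tau(y,z)$ for all $y,z$.
Hence $\tau(tx,tx)=-\tau(x,x)$ and, by symmetry, $\tau(x,tx)=0$.
By \eqref{lift}, twisting along $x$ with $\varepsilon=1$ multiplies
$\det D$ by
\[
\det\begin{pmatrix}
1+\tau(x,x)&-\tau(tx,x)\\
\tau(x,tx)&1-\tau(tx,tx)
\end{pmatrix}
=(1+\tau(x,x))^2.
\]
The integer $d'=m^2/d$ is odd and less than $d$, and so again we
eventually reach $d=1$.
\end{proof}

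Theorem \ref{main} and the Addendum together give Hillman's theorem.
His intermediate result, that an orientable $PD_3$-complex is the target
of a homology equivalence from a closed 3-manifold, is neither used nor
recovered here.

\end{document}
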